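\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[The commutator subgroup of the fundamental group]{The commutator
subgroup of the fundamental group in nonzero characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of Kumar's theorem that the fundamental group of a
smooth irreducible affine curve over a countable algebraically closed field
of characteristic $p$ has free profinite commutator subgroup. One wreath
product construction replaces the case distinctions and the formal patching
argument for prime-to-$p$ kernels in earlier proofs. It also handles
uncountable fields.
\end{abstract}
\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic zero, a smooth affine
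curve has a free profinite fundamental group of finite rank
\cite[XIII, Corollary 2.12]{SGA1}. In characteristic $p>0$ this description
survives only for the maximal prime-to-$p$ quotient. For a finite group $G$,
write $p(G)$ for the subgroup generated by the elements of $p$-power order,
and call $G$ \emph{quasi-$p$} if $G=p(G)$. Abhyankar's conjecture, proved in
\cite{Ray} and \cite{Ha1}, lists the finite quotients of the whole group.

\begin{thm}[Raynaud, Harbater]
Let $C$ be the complement of $r\ge1$ points in a smooth connected projective
curve of genus $g$ over an algebraically closed field $k$ of characteristic
$p>0$. The finite quotients of $\pi_1(C)$ are the finite groups $G$ for which
$G/p(G)$ has $2g+r-1$ generators.
\end{thm}

In particular $\pi_1(C)$ is not free. Kumar \cite{Ku1} discovered that, for
countable $k$, the commutator subgroup $\pi_1^c(C)$ in the exact sequence
$$1\to\pi_1^c(C)\to\pi_1(C)\to\pi_1^{ab}(C)\to1$$
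is nevertheless free of countable rank. This is an analogue of Shafarevich's
conjecture on the absolute Galois group of $\mathbb{Q}^{ab}$. He later
removed the countability assumption \cite{Ku2}.

Kumar's proof reduces to embedding problems whose kernel is a minimal normal
subgroup, and distinguishes three cases. Perfect quasi-$p$ kernels and
abelian $p$-group kernels are treated with Pop's theorem \cite{Pop}, which
solves embedding problems for $\pi_1(C)$ with quasi-$p$ kernel. The main
difficulty is the third case, that of prime-to-$p$ kernels. Such problems are
in general unsolvable for $\pi_1(C)$, and for $\pi_1^c(C)$ he solves them by
constructing a degenerating family of abelian covers, patching formally over
$k[[t]]$, and specializing. Bary-Soroker and Kumar \cite{BK} gave another
proof, by way of a diamond theorem. It uses both Pop's theorem and the same
patching construction.

We show that this construction and the division into cases are unnecessary.
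The point is that \emph{every} finite group $H$ is a quotient of the
commutator subgroup of a quasi-$p$ group. Indeed, let $a$ shift the
coordinates of $H^{p^2}$ cyclically, and let $f=(h,1,\dots,1)$. Then $a$ and
$faf^{-1}$ have order $p^2$, and their commutator
$$[faf^{-1},a]=(h,h^{-2},h,1,\dots,1)$$
has first coordinate $h$. An equivariant form of this remark converts any
split embedding problem for $\pi_1^c(C)$ into a quasi-$p$ embedding problem
for $\pi_1(C)$. We quote three results: Iwasawa's criterion, the projectivity
of $\pi_1(C)$, and Pop's theorem. The last is deep, resting on Raynaud's
theorem and on patching. All three are already used in \cite{Ku1}, and we add
nothing to them except elementary group theory.

Transferring embedding problems from a subgroup by twisted wreath products is
Haran's method \cite{Har}; see also \cite[\S4]{BHH}, and
\cite[Lemma 13.7.4]{FJ} for commutator calculations of the above kind.
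Harbater \cite[Theorem 2.4]{Ha4} showed that quasi-freeness passes to the
commutator subgroup. These results require solvability for arbitrary kernels
in the ambient group, which fails for $\pi_1(C)$. In \cite[\S3]{BK} Pop's
theorem is applied to a twisted wreath product, but only when $H$ is itself
quasi-$p$. Jarden \cite{Jar} used quasi-$p$ quotients and group theory to
solve arbitrary embedding problems on some open subgroup of $\pi_1(C)$, but
that subgroup need not contain $\pi_1^c(C)$. The step that appears to be new
here is to adjoin the element $a$ and to take its normal closure as the kernel.

Section 2 fixes terminology. Section 3 reduces the main theorem to split
embedding problems and contains the wreath product construction. Section 4
solves those problems, which finishes the proof. Section 5 is a supplement
that recovers the result of \cite{Ku2} for uncountable fields.

\section{Definitions and notations}

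Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and
$C$ is a smooth irreducible affine curve over $k$. Homomorphisms of profinite
groups are continuous. We put $[x,y]=xyx^{-1}y^{-1}$ and write $P'$ for the
closed commutator subgroup of a profinite group $P$. A homomorphism from $P$
onto a finite group $F$ maps $P'$ onto $F'$. We abbreviate $\Pi=\pi_1(C)$, so
that $\Pi'=\pi_1^c(C)$.

An \emph{embedding problem} for $P$ is a pair of epimorphisms $(\phi,\alpha)$
as in the diagram
$$\xymatrix{
 & & & P\ar@{-->}[dl]_{\theta}\ar@{->>}[d]^{\phi}\\
1\ar[r] & H\ar[r] & \Gamma\ar[r]_{\alpha} & G\ar[r] & 1}$$
with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\alpha$. It is \emph{split}
if $\Gamma=H\rtimes G$ and $\alpha$ is the projection. A \emph{weak solution}
is a homomorphism $\theta$ with $\alpha\theta=\phi$, and a \emph{proper
solution} is a surjective weak solution. The group $P$ is \emph{projective}
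if all its embedding problems have weak solutions.

\section{Group theory}

\begin{thm}[Main theorem]\label{main}
If $k$ is countable, then $\pi_1^c(C)$ is a free profinite group of countably
infinite rank.
\end{thm}

We recall two standard facts.

\begin{thm}[{Iwasawa \cite[p.~567]{Iwa}, \cite[\S24.8]{FJ}}]\label{iwasawa}
Let $P$ be a profinite group with at most countably many open normal
subgroups. If every embedding problem for $P$ has a proper solution, then $P$
is free of countably infinite rank.
\end{thm}

\begin{thm}[{\cite[Proposition 1]{Ser}, \cite[Proposition 22.4.7]{FJ}}]
\label{proj}
The group $\Pi$ is projective, and so is each of its closed subgroups.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The field $k(C)$ is countable, so $\Pi$ has only countably many open normal
subgroups $U$. Every open normal subgroup of $\Pi'$ contains one of the finite
index subgroups $U\cap\Pi'$, so $\Pi'$ too has only countably many. By
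Theorem \ref{iwasawa} it suffices to solve properly a given embedding problem
$(\phi\colon\Pi'\to G,\ \alpha\colon\Gamma\to G)$. Let $H$ be its kernel.

By Theorem \ref{proj} there is a weak solution $\gamma$. Its image $G_1$ acts
on $H$ by conjugation, and $\Gamma=HG_1$. Theorem \ref{split} below gives a
proper solution of the split problem
$(\gamma\colon\Pi'\to G_1,\ H\rtimes G_1\to G_1)$. Composing it with the
epimorphism $H\rtimes G_1\to\Gamma$, $(h,g)\mapsto hg$, yields a proper
solution of $(\phi,\alpha)$.
\end{proof}

The split problems will be solved by means of the following lemma on finite
groups.

\begin{lm}\label{wreath}
Let $E$, $G$, $H$ be finite groups, with $G$ acting on $H$, and let
$\lambda\colon E'\to G$ be an epimorphism. Then there are a finite quasi-$p$
group $Q$ with an action of $E$ and an epimorphism $\varepsilon$ making the
square
$$\xymatrix{
(Q\rtimes E)'\ar[r]\ar@{->>}[d]_{\varepsilon} & E'\ar[d]^{\lambda}\\
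H\rtimes G\ar[r] & G}$$
commute, where the horizontal maps are the projections.
\end{lm}

\begin{proof}
Let $D=E\times\langle a\rangle$, where $a$ has order $p^2$. Under pointwise
multiplication the functions
$$B=\{f\colon D\to H\ \mid\ f(cx)=\lambda(c)\cdot f(x)
\text{ for all }c\in E',\ x\in D\}$$
form a group, on which $D$ acts by right translation. Thus in $B\rtimes D$ we
have $(dfd^{-1})(x)=f(xd)$. For $c\in E'$ this gives
$(cfc^{-1})(1)=\lambda(c)\cdot f(1)$, so
$$\varepsilon\colon B\rtimes E'\to H\rtimes G,\qquad
fc\mapsto (f(1),\lambda(c))$$
is a homomorphism lying over $\lambda$.

Let $Q\subset B\rtimes\langle a\rangle$ be the subgroup generated by the
elements $faf^{-1}$ with $f\in B$. These have order $p^2$, so $Q$ is
quasi-$p$. They are permuted by $E$, since $E$ normalizes $B$ and commutes
with $a$. Hence $F=QE$ is a subgroup of $B\rtimes D$, and $F=Q\rtimes E$.
Since $D/E'$ is abelian, $F'\subset B\rtimes E'$. We restrict $\varepsilon$
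to $F'$, and it remains to see that the restriction is surjective.

As $E'\subset F'$, its image contains $G$. Given $h\in H$, define $f\in B$ by
$f(c)=\lambda(c)\cdot h$ for $c\in E'$ and $f(x)=1$ for $x\notin E'$. Put
$f_i=a^ifa^{-i}$. Neither $a$ nor $a^2$ lies in $E'$, so $f_1(1)=f_2(1)=1$.
The element
$$[faf^{-1},a]=f\,f_1^{-1}f_2\,f_1^{-1}$$
of $Q'\subset F'$ is therefore a function whose value at $1$ is $h$. So
$\varepsilon(Q')=H$, and $\varepsilon(F')=H\rtimes G$.
\end{proof}

\section{Quasi-$p$ embedding problem}

\begin{thm}[{Pop \cite[Theorem B]{Pop}; see also
\cite[Theorem 5.3.4]{Ha2}}]\label{pop}
Every embedding problem for $\Pi$ with quasi-$p$ kernel has a proper solution.
\end{thm}

\begin{thm}\label{split}
Every split embedding problem
$(\phi\colon\Pi'\to G,\ H\rtimes G\to G)$ has a proper solution.
\end{thm}

\begin{proof}
Choose an open normal subgroup $U$ of $\Pi$ with $U\cap\Pi'\subset\ker\phi$,
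and let $\rho\colon\Pi\to E=\Pi/U$ be the quotient map. Then $\rho(\Pi')=E'$,
and $\phi=\lambda\circ\rho|_{\Pi'}$ for an epimorphism
$\lambda\colon E'\to G$. Take $Q$ and $\varepsilon$ from Lemma \ref{wreath}.
By Theorem \ref{pop}, $\rho$ lifts to an epimorphism
$\psi\colon\Pi\to Q\rtimes E$. It maps $\Pi'$ onto $(Q\rtimes E)'$, so
$$\varepsilon\circ\psi|_{\Pi'}\colon\Pi'\to H\rtimes G$$
is surjective. Its composite with the projection to $G$ is
$\lambda\circ\rho|_{\Pi'}=\phi$.
\end{proof}

This completes the proof of the main theorem.

\section{Uncountable base fields}

Let $m=\card(k)$ be arbitrary. In this section we need Iwasawa's and Pop's
theorems in the forms that count solutions.
\begin{enumerate}
\item A projective profinite group is free of rank $m$ if each of its split
embedding problems with nontrivial kernel has exactly $m$ proper solutions
\cite[Theorem 2.1]{HS}.
\item Every embedding problem for $\Pi$ with nontrivial quasi-$p$ kernel has
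$m$ proper solutions (\cite{Pop}, \cite[Corollary 4.6]{Ha3}).
\end{enumerate}

\begin{thm}[Kumar \cite{Ku2}]
The group $\pi_1^c(C)$ is free of rank $\card(k)$.
\end{thm}

\begin{proof}
Consider a split problem $(\phi\colon\Pi'\to G,\ H\rtimes G\to G)$ with
$H\ne1$. Counting as in the proof of Theorem \ref{main}, we see that $\Pi'$
has at most $m$ open normal subgroups, so there are at most $m$ solutions. By
(1) and Theorem \ref{proj} it is enough to find $m$ proper ones.

Keep the notation of the proofs of Lemma \ref{wreath} and Theorem
\ref{split}, and let $Z$ be the intersection of $Q$ with the center of
$F=Q\rtimes E$. Since $\varepsilon(Q')=H\neq1$, the group $Q$ is not abelian,
so $Q/Z$ is a nontrivial quasi-$p$ group. By (2), $\rho$ lifts to $m$
different epimorphisms $\bar\psi\colon\Pi\to F/Z$. Using projectivity, choose
for each of them a lift $\psi\colon\Pi\to F$. Then $\psi(\Pi)Z=F$ with $Z$
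central, so $\psi(\Pi')=F'$. Hence
$\theta_\psi=\varepsilon\circ\psi|_{\Pi'}$ is a proper solution. We show that
$\bar\psi\mapsto\theta_\psi$ has finite fibers, which proves the theorem.

Fix one of the lifts, say $\chi$, put $V=\ker\chi$, and suppose
$\theta_\psi=\theta_\chi$. As $V\subset\ker\rho$, we have $\psi(V)\subset Q$.
The group $M=\psi(V\cap\Pi')$ lies in $Q\cap F'\subset B$, and
$\varepsilon(M)=\theta_\chi(V\cap\Pi')=1$. It is normalized by $\psi(\Pi)Z=F$,
which contains $D$. So for $f\in M$ and $d\in D$ we get
$f(d)=(dfd^{-1})(1)=1$; that is, $M=1$. Since $[V,\Pi]\subset V\cap\Pi'$, it
follows that $\psi(V)$ commutes with $\psi(\Pi)$, hence with $F$. Thus
$\psi(V)\subset Z$, and $\bar\psi$ factors through the finite group $\Pi/V$.
This leaves only finitely many possibilities for $\bar\psi$.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[BHH]{BHH} L. Bary-Soroker, D. Harbater and D. Haran,
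\emph{Permanence criteria for semi-free profinite groups},
Math. Ann. 348 (2010); arXiv:0810.0845.

\bibitem[BK]{BK} L. Bary-Soroker and M. Kumar,
\emph{Subgroup structure of fundamental groups in positive characteristic},
Comm. Algebra 41 (2013), 3705--3719; arXiv:1106.6004.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, third
edition, Springer, 2008.

\bibitem[Har]{Har} D. Haran, \emph{Free subgroups of free profinite groups},
J. Group Theory 2 (1999), 307--317.

\bibitem[Ha1]{Ha1} D. Harbater, \emph{Abhyankar's conjecture on Galois groups
over curves}, Invent. Math. 117 (1994), 1--25.

\bibitem[Ha2]{Ha2} D. Harbater, \emph{Patching and Galois theory}, in: Galois
Groups and Fundamental Groups, MSRI Publ. 41, Cambridge Univ. Press, 2003,
313--424.

\bibitem[Ha3]{Ha3} D. Harbater, \emph{Abhyankar's conjecture and embedding
problems}, J. Reine Angew. Math. 559 (2003), 1--24.

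\bibitem[Ha4]{Ha4} D. Harbater, \emph{On function fields with free absolute
Galois groups}, J. Reine Angew. Math. 632 (2009); arXiv:math/0608584.

\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Local Galois theory in
dimension two}, Adv. Math. 198 (2005), 623--653.

\bibitem[Iwa]{Iwa} K. Iwasawa, \emph{On solvable extensions of algebraic
number fields}, Ann. of Math. 58 (1953), 548--572.

\bibitem[Jar]{Jar} M. Jarden, \emph{Almost locally free fields},
Fund. Math. 213 (2011).

\bibitem[Ku1]{Ku1} M. Kumar, \emph{Fundamental group in nonzero
characteristic}, J. Algebra 319 (2008); arXiv:math/0610093.

\bibitem[Ku2]{Ku2} M. Kumar, \emph{The fundamental group of affine curves in
positive characteristic}, J. Algebra 399 (2014); arXiv:0903.4472.

\bibitem[Pop]{Pop} F. Pop, \emph{\'Etale Galois covers of affine smooth
curves}, Invent. Math. 120 (1995), 555--578.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Rev\^etements de la droite affine en
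caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994),
425--462.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Construction de rev\^etements \'etales
de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I
311 (1990), 341--346.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}
\end{document}
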